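# A short proof of the query bounds for approximating convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schibler, Xue and Zhu determined how well the convex hull of an unknown point set can be approximated with $q$ emptiness queries. They treated boxes and halfplanes, both non-adaptively and adaptively, and left a polylogarithmic gap in one case. We give a short, elementary proof of all eight of their upper and lower bounds. The proof also closes the gap, and extends the non-adaptive halfplane bounds to every dimension.

## 1. The theorem

Fix $d$; implicit constants depend only on $d$. Let $P\subseteq[0,1]^d$ be an unknown finite nonempty set, and let $K=\operatorname{conv}P$. A *query* names a range and learns whether it meets $P$. The ranges are either closed axis-parallel boxes or closed halfspaces.

An algorithm outputs a convex polytope $C\subseteq[0,1]^d$. Its *error* is the volume of the symmetric difference of $C$ and $K$. The algorithm is *non-adaptive* if it fixes all its queries in advance.

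**Theorem.** *The optimal worst-case error of a deterministic algorithm making $q$ queries is as follows.*

| Ranges | Non-adaptive | Adaptive |
|---|---|---|
| Boxes | $\Theta(q^{-1/d})$ | $\Theta(q^{-1/(d-1)})$ for $d\ge2$ |
| Halfspaces | $\Theta(q^{-1/d})$ | $\Theta(q^{-2})$ for $d=2$ |

*The upper bounds are attained in time polynomial in $q$.*

### Previous results

Schibler, Xue and Zhu [1] proved both entries for boxes, and the non-adaptive halfspace entry for $d=2$. For adaptive halfplanes they proved the bounds $\Omega(q^{-2})$ and $\widetilde O(q^{-2})$. Their algorithm reaches error $O(n^{-2})$ with $O(n\log^2 n)$ queries. I know of no other proof of these results and no later improvement.

The quadratic rate is classical when exact tangent lines or extreme points are available [2, 3, 4]. Here each query returns only one bit.

### What is new

The main contribution is the proof. The argument in [1] uses more than twenty lemmas. Four changes shorten it.

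1. **One error estimate serves all four algorithms.** It is a condition on support functions. No Steiner formula, trigonometry, or decomposition into triangles and trapezoids is needed.
2. **The two box algorithms compute the same output from the same table of answers.** We query boxes anchored at corners of the cube, which makes the table monotone. The adaptive algorithm fills it in by a staircase walk. This replaces the quadtree, the inner and outer hulls, and the inductions on depth and dimension.
3. **The adaptive halfplane algorithm makes two passes, analysed by one telescoping sum.** This replaces repeated angle bisection and its perturbation analysis. It also removes both logarithmic factors.
4. **Both box lower bounds follow from one observation:** a box has at most one coordinatewise smallest grid point. This replaces the covering and density arguments.

Several ideas are borrowed. Approximating a hull on a grid goes back to [5]. The staircase walk is the folklore "saddleback search"; see [6] for searching monotone arrays. Supplementing uniform directions with adaptive ones appears in [4]. Predicting a rounded function value from earlier ones is a classical device in metric entropy [7]. The hard inputs in Section 3 are streamlined versions of those in [1]. No result from these works is used below.

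## 2. Upper bounds

For a nonempty compact convex set $A$, let $h_A(u)=\max_{x\in A}u\cdot x$ be its support function. It is convex and positively homogeneous, and $A\subseteq B$ if and only if $h_A\le h_B$.

Given an integer $N\ge1$, each algorithm will output a polytope $C$ such that

$$
K\subseteq C\subseteq[0,1]^d,\qquad h_C(u)\le h_K(u)+d\quad\text{whenever }\|u\|_\infty=N. \tag{1}
$$

**Lemma 1.** *Condition (1) implies that the error is $O(1/N)$.*

*Proof.* Put $\delta=d/N$. By homogeneity, $h_C(u)\le h_K(u)+\delta\|u\|_1$ for all $u$. The right side is the support function of $K+[-\delta,\delta]^d$, so this set contains $C$.

Build this set from $K$ by adding the $d$ segments $[-\delta e_j,\delta e_j]$ one at a time. The $j$-th addition lengthens every chord parallel to $e_j$ by $2\delta$. Everything stays in a cube of side $1+2\delta$, so each addition increases the volume by at most $2\delta(1+2\delta)^{d-1}=O(1/N)$. ∎

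It therefore suffices to achieve (1) with:

- $O(N^d)$ non-adaptive box queries, or $O(N^{d-1})$ adaptive ones (§2.1);
- $O(N^d)$ non-adaptive halfspace queries (§2.2);
- $O(n)$ adaptive halfplane queries when $N=n^2$ (§2.3).

We then take $N$ as large as the budget $q$ allows. If $q$ is too small for $N=1$, we output the whole cube.

### 2.1 Boxes

Divide $[0,1]^d$ into $N^d$ closed cubical cells of side $1/N$. For a cell $Q$ and a corner $c\in\{0,1\}^d$, let $B(c,Q)$ be the smallest box containing $c$ and $Q$. Call $Q$ *live* if all $2^d$ boxes $B(c,Q)$ meet $P$. **Output the convex hull $C$ of the live cells.**

Every cell that meets $P$ is live, so $K\subseteq C$. Now let $\|u\|_\infty=N$, and let $x$ lie in a live cell $Q$. Put $c_j=1$ if $u_j\ge0$ and $c_j=0$ otherwise, and take $p\in P\cap B(c,Q)$. Then $p_j\ge x_j-1/N$ when $u_j\ge0$, and $p_j\le x_j+1/N$ when $u_j<0$. In both cases $u_jx_j\le u_jp_j+1$. Summing gives $u\cdot x\le h_K(u)+d$, which proves (1).

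*Non-adaptively*, query all $2^dN^d$ boxes $B(c,Q)$.

*Adaptively*, for $d\ge2$, we obtain the same answers with fewer queries. By symmetry consider $c=0$, whose boxes are $\prod_j[0,z_j/N]$ for $z\in\{1,\dots,N\}^d$. Fix $z_3,\dots,z_d$. The answers form an $N\times N$ table with rows $z_1$ and columns $z_2$. Query the entry in the first row and last column.

- If its box misses $P$, so does every box in that row. Delete the row.
- If its box meets $P$, so does every box in that column. Delete the column.

Repeating this on the remaining table determines all entries in fewer than $2N$ queries. There are $2^dN^{d-2}$ tables, so $2^{d+1}N^{d-1}$ queries suffice.

### 2.2 Non-adaptive halfspaces

The query $\{x:u\cdot x\ge b\}$ tells us whether $h_K(u)\ge b$. Both halfspace algorithms use such comparisons to find $\lfloor h_K(v)\rfloor$ for all $v$ in a finite set $U$. They then output

$$
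C=\{x\in[0,1]^d:\ v\cdot x\le\lfloor h_K(v)\rfloor+1\text{ for all }v\in U\}. \tag{2}
$$

Thus $K\subseteq C$, and $h_C\le h_K+1$ on $U$.

For the non-adaptive algorithm, let $U$ consist of the $O(N^{d-1})$ integer vectors $v$ with $\|v\|_\infty=N$. Compare each $h_K(v)$ with every integer in $[-dN,dN]$. This takes $O(N^d)$ queries.

Any $u$ with $\|u\|_\infty=N$ rounds to some $v\in U$ with $\|u-v\|_1\le(d-1)/2$. Since $K$ and $C$ lie in $[0,1]^d$, passing from $v$ to $u$ changes each of $h_K$ and $h_C$ by at most $(d-1)/2$. This proves (1).

### 2.3 Adaptive halfplanes

Along each side of the square $\|u\|_\infty=N$, the support function is a convex function of one variable. If its slope varies by $k$ on a unit interval, we will spend $O(k+1)$ queries there. Since the slope is monotone, these costs telescope.

**Lemma 2.** *Let $n\ge1$ be an integer. Let $F:\mathbb R\to\mathbb R$ be convex, with all slopes in $[0,n]$ and $|F(0)|\le n^2$. Using $O(n)$ adaptive comparisons "$F(t)\ge b$?", one can find nodes $-n=t_0<\dots<t_m=n$ and the values $\lfloor F(t_j)\rfloor$, such that the piecewise linear interpolant of $F$ at these nodes is at most $F+1$ on $[-n,n]$.*

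*Proof.* For $i\in\mathbb Z$, put

$$
s_i=\lfloor F(i+1)\rfloor-\lfloor F(i)\rfloor\in\{0,\dots,n\},\qquad k_i=s_{i+1}-s_{i-1}+2 .
$$

For $i\le t<t'\le i+1$, convexity gives

$$
s_{i-1}-1<F(i)-F(i-1)\le\frac{F(t')-F(t)}{t'-t}\le F(i+2)-F(i+1)<s_{i+1}+1. \tag{3}
$$

So $k_i$ is a positive integer, and all chord slopes over $[i,i+1]$ lie in an interval of length $k_i$. Moreover,

$$
\sum_{i=-n}^{n}k_i=s_{n+1}+s_n-s_{-n}-s_{-n-1}+2(2n+1)\le 6n+2. \tag{4}
$$

*The nodes.* For $-n\le i<n$, cut $[i,i+1]$ into $k_i$ equal pieces. Each piece has length $1/k_i$, and the chord slopes over it differ by at most $k_i$. Hence the interpolant exceeds $F$ by at most $1$.

*One step.* Let $i\le t<t'\le i+1$, and suppose we know $\lfloor F(t)\rfloor$ and $s_{i-1}$. Then we know the integer

$$
b=\lfloor F(t)\rfloor+\lfloor(t'-t)(s_{i-1}-1)\rfloor .
$$

By (3), $b\le F(t')<b+2+(t'-t)k_i$. Compare $F(t')$ with $b+1,b+2,\dots$ until one of them exceeds it. This finds $\lfloor F(t')\rfloor$ with at most $2+\lceil(t'-t)k_i\rceil$ comparisons, and does not require knowing $k_i$.

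*First pass.* Find $\lfloor F(-n-1)\rfloor$ and $\lfloor F(-n)\rfloor$ by binary search. Both have absolute value $O(n^2)$, so this costs $O(\log(n+1))$. Then step from $i$ to $i+1$ for $i=-n,\dots,n$, at cost at most $k_i+2$ each. We now know $k_{-n},\dots,k_{n-1}$, and hence the nodes.

*Second pass.* Step through the nodes from left to right. Each step in $[i,i+1]$ has length $1/k_i$ and costs at most $3$, so this interval costs at most $3k_i$.

By (4), the total cost is $O(n)$. ∎

Now let $d=2$ and $N=n^2$. Parametrize the four sides of the square $\|u\|_\infty=N$ by

$$
u(t)=(nt,\pm n^2)\quad\text{and}\quad u(t)=(\pm n^2,nt),\qquad -n\le t\le n.
$$

For each side, $F(t)=h_K(u(t))=\max_{p\in P}u(t)\cdot p$ is defined for all real $t$. It is a maximum of affine functions with slopes in $[0,n]$, and $|F(0)|\le n^2$. Apply Lemma 2 to each side, let $U$ be the set of all resulting vectors $u(t_j)$, and output (2). This takes $O(n)$ queries.

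On each side, the convex function $h_C(u(t))$ is at most $F+1$ at the nodes. Throughout $[-n,n]$ it is therefore at most the interpolant plus $1$, and hence at most $F+2$. This is (1).

All four algorithms run in polynomial time. Each handles polynomially many rationals of $O(\log q)$ bits and then computes one convex hull or halfspace intersection in fixed dimension.

## 3. Lower bounds

Suppose that the queries an algorithm asks on one input have the same answers on a second input. Then it runs identically on both and gives the same output. By the triangle inequality, its error on one of them is at least half the difference between the volumes of their hulls.

Call a pair $(Z,p)$, consisting of a finite set and a point in $[0,1]^d$, a *test*. Its *gap* is

$$
\operatorname{vol}\operatorname{conv}(Z\cup\{p\})-\operatorname{vol}\operatorname{conv}Z .
$$

A range *detects* the test if it contains $p$ and misses $Z$. These are exactly the ranges that distinguish $Z$ from $Z\cup\{p\}$.

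**Observation.** *Suppose we have more than $q$ tests, each with gap at least $g$, and no range detects two of them. Then every non-adaptive algorithm with $q$ queries has error at least $g/2$. If all the tests have the same $Z$, this also holds for adaptive algorithms.*

Indeed, some test is detected by none of the $q$ queries. In the adaptive case, use the queries asked on input $Z$.

### 3.1 Boxes

We describe the tests in $[0,2n]^d$ and then scale by $1/(2n)$. Let $L_s$ be the set of nonnegative integer vectors with coordinate sum $s$. Take the tests

$$
(L_s,p),\qquad n\le s<2n,\quad p\in L_{s+1}.
$$

Suppose a box $I_1\times\dots\times I_d$ detects $(L_s,p)$. For each $j$, either $p_j=0$, or $p-e_j$ lies in $L_s$ and hence outside the box. In both cases $p_j$ is the least nonnegative integer in $I_j$. So the box determines $p$, and with it $s$. No box detects two tests.

The hull of $L_s$ has volume $0$. The pyramid over it with apex $0$ has volume $s^d/d!$, and the pyramid with apex $p$ has $1/s$ times that height. After scaling, the gap is therefore

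$$
\frac{s^{d-1}}{d!\,(2n)^d}=\Omega(1/n).
$$

Each $s$ gives $\binom{s+d}{d-1}\ge n^{d-1}/(d-1)!$ tests. Using all $n$ values of $s$, we get more than $q$ tests for some $n=O(q^{1/d})$. This proves the non-adaptive bound $\Omega(q^{-1/d})$.

Using only $s=n$, we get more than $q$ tests with the same $Z$ for some $n=O(q^{1/(d-1)})$. This proves the adaptive bound $\Omega(q^{-1/(d-1)})$.

### 3.2 Non-adaptive halfspaces

Let $v_1,\dots,v_d$ be the points $0,e_1,\dots,e_{d-1}$ of $\mathbb R^{d-1}$. For $a\in\{0,\dots,n-1\}^d$, let

$$
Z_a=\{(v_j,a_j/n):1\le j\le d\},
$$

and let $p_a$ be the centroid of $Z_a$ raised by $1/(2dn)$ in the last coordinate. A vertical shear makes $Z_a$ horizontal and preserves volume. So the gap of $(Z_a,p_a)$ is $1/(2dn\cdot d!)=\Omega(1/n)$.

Suppose a halfspace detects $(Z_a,p_a)$. It contains $p_a$. Its complement is convex, so it misses the centroid directly below $p_a$. It is therefore the region above the graph of an affine function $\ell$ on $\mathbb R^{d-1}$.

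The $d$ numbers $n\ell(v_j)-a_j$ are positive, because the halfspace misses $Z_a$. Their mean is at most $1/(2d)$, because it contains $p_a$. Each is thus at most $1/2$, and $a_j=\lfloor n\ell(v_j)\rfloor$. So no halfspace detects two of these $n^d$ tests. Taking $n=\lfloor q^{1/d}\rfloor+1$ proves the bound $\Omega(q^{-1/d})$.

### 3.3 Adaptive halfplanes

Let $m=4q$, and run the algorithm on the points $p_i=(i/m,\,i^2/m^2)$ for $0\le i\le m$. In each query range that meets this set, mark one of the points. At least $q$ of the $2q$ points with odd index remain unmarked. Deleting $q$ of them changes no answer.

Each deletion removes from the hull a triangle $p_{i-1}p_ip_{i+1}$ of area $m^{-3}$, and these triangles have disjoint interiors. On one of the two inputs, the error is therefore at least

$$
\frac{q}{2m^3}=\frac1{128\,q^2}.
$$

This completes the proof of the theorem. ∎
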